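\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lloc}{\Lambda_{\rm loc}}

\title{Spacetime and deformed relativistic kinematics\\ in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deformed composition of momenta defines new spacetime coordinates, in which photons with $\kappa$-Poincar\'e kinematics propagate without time delays when gravity is neglected. We determine what becomes of this result in a curved spacetime, to all orders in the deformation. For every metric and every composition law there is exactly one photon dispersion relation for which the velocity in the new coordinates is null. If the composition is isotropic, the photons that reach the observer then follow null geodesics. This holds in any Friedmann universe and, in the normal coordinates of the observer, in an arbitrary spacetime. For $\kappa$-Poincar\'e kinematics and spherical symmetry we obtain the dispersion relation in closed form, together with the exact deflection of the remaining photons. As a consequence, the absence of cosmological time delays is compatible with rigid translations between observers if and only if the deformation scale evolves according to a specific law. A constant scale requires a spacetime of constant curvature.
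\end{abstract}

\section{Introduction}

In Special Relativity (SR), coordinates are assigned to events by exchanging light signals, and the outcome does not depend on the energy of the light. General relativity keeps this property, since all photons follow the null geodesics of a single metric. A quantum theory of gravity might not keep it. One of its possible traces is a deformation of SR kinematics by an energy scale $\Lambda$, with a deformed dispersion relation (DDR) and a deformed composition law (DCL) for momenta~\cite{DSR}. With a DCL, the worldlines of interacting particles no longer meet in canonical coordinates~\cite{RL}, and one has to decide in which coordinates the propagation of a particle should be described.

Carmona, Cort\'es and Relancio~\cite{CCR} proposed to use the noncommutative coordinates that restore the locality of interactions~\cite{locality}. They showed that, for $\kappa$-Poincar\'e kinematics in any basis, the velocity of photons in these coordinates does not depend on the energy (see Ref.~\cite{DIK} for an earlier result on this velocity). Relating observers by rigid translations of the new coordinates, they concluded that there are no time delays. Their analysis is restricted to flat spacetime, and they left open whether the conclusion survives the expansion of the universe. The question matters because the sources used to bound $\Lambda$ lie at cosmological distances.

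Two paths have mainly been followed to study time delays. In the first one, observers are related by translations generated by the momenta. In flat spacetime this gives the group velocity~\cite{MR}, and the first-order conditions for the absence of delays are known~\cite{CCRR}. The most general cosmological result along this path is a three-parameter formula for the delay~\cite{ACFGRB}, which extends Ref.~\cite{Rosati}. It is derived at first order in $1/\Lambda$ in two-dimensional de Sitter space, and is carried over to a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe by a slicing procedure that its authors describe as semiheuristic.

The second path imposes the flat DDR on the components of the momentum in a local frame~\cite{Barcaroli,RL1}. The velocity then depends in general on the energy, although Ref.~\cite{RL2} finds no delay once the distance to the source is also defined in an energy-dependent way. Other constructions use an action with nonlocal variables~\cite{CKR}, a metric on phase space to describe interactions~\cite{MercatiRelancio}, or a twisted wave equation~\cite{ABP}. To our knowledge, none of these works determines which dispersion relations are free of delays in the spacetime of Ref.~\cite{CCR} when gravity is present.

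Here we take the DCL and the metric as data and treat the DDR as the unknown. We show that a null velocity for photons fixes their DDR uniquely (Sec.~\ref{sec:ddr}), and that with this DDR there are no time delays (Sec.~\ref{sec:reach}). For $\kappa$-Poincar\'e kinematics and spherical symmetry we then find the exact deflection of the photons that do not reach the observer (Sec.~\ref{sec:miss}). This gives a necessary and sufficient condition for the whole picture of Ref.~\cite{CCR}, including its translations, to hold for photons in an expanding universe (Sec.~\ref{sec:obs}). The results are obtained in $3+1$ dimensions and without expanding in $1/\Lambda$.

\section{Deformed kinematics in a curved spacetime}
\label{sec:setup}

By a DCL we mean a smooth law $q\oplus p=\Lambda F(q/\Lambda,p/\Lambda)$ with $0\oplus p=p\oplus 0=p$. It need not be associative. We call it isotropic if it commutes with rotations. An observer uses coordinates $x^\mu$, in which there is a smooth metric $g_{\mu\nu}$ of signature $(+,-,-,-)$, and applies the DCL to the conjugate momenta $p_\mu$. The choice of these coordinates is part of the model, and we will specify it when it is needed.

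Each particle contributes to the action a term
\be
S=\int d\tau\,\Big[x^\mu\dot p_\mu+N\big(C(x,p)-m^2\big)\Big],
\label{action}
\ee
and an interaction adds $\xi^\mu({\cal P}^+_\mu-{\cal P}^-_\mu)$, where ${\cal P}^\mp$ are the total incoming and outgoing momenta. The resulting conditions on the end points of the worldlines, $x^\mu=\xi^\nu\partial{\cal P}_\nu/\partial p_\mu$, do not contain $C$, so they are the same as in flat spacetime. We therefore keep the hypothesis of Ref.~\cite{CCR} that the physical position of an isolated particle is
\be
X^\alpha=x^\mu\varphi^\alpha_\mu(p),\qquad
\varphi^\alpha_\mu(p)=\left.\frac{\partial(q\oplus p)_\mu}{\partial q_\alpha}\right|_{q=0},\qquad
\varphi^\alpha_\mu(0)=\delta^\alpha_\mu .
\label{X}
\ee
These are the coordinates denoted by $\tilde x^\alpha$ in that work.

By a DDR we mean any smooth function with the low-energy limit of general relativity,
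\be
C(x,p)=g^{\mu\nu}(x)\,p_\mu p_\nu+O(p^3).
\label{low}
\ee
Its photon shell is the positive-energy part of $C=0$. For small momenta this is a smooth hypersurface, on which the energy in an orthonormal frame is a function of $x$ and of the (nonzero) spatial momentum. Up to parametrization, photon trajectories depend on $C$ only through this hypersurface.

With $\{x^\mu,p_\nu\}=\delta^\mu_\nu$ and the choice $N=1/2$, the action gives $\dot f=\frac12\{f,C\}$ for any function $f$ on phase space. The physical four-velocity is then
\be
u^\alpha=\dot X^\alpha=\tfrac12 V^\alpha C,\qquad
V^\alpha=\{X^\alpha,\,\cdot\,\}=\varphi^\alpha_\mu\frac{\partial}{\partial p_\mu}
-x^\nu\frac{\partial\varphi^\alpha_\nu}{\partial p_\mu}\frac{\partial}{\partial x^\mu}.
\label{u}
\ee
Since $u^\alpha=g^{\alpha\beta}(x)p_\beta+O(p^2)$, the variables $(X,u)$ are coordinates on phase space near $p=0$. All our statements refer to a compact region of the chart and to a neighborhood of $p=0$.

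The main example is $\kappa$-Poincar\'e kinematics in the bicrossproduct basis,
\be
(q\oplus p)_0=q_0+p_0,\qquad (q\oplus p)_i=q_i+e^{-q_0/\Lambda}p_i,\qquad
X^0=x^0-\frac{x^ip_i}{\Lambda},\qquad X^i=x^i,
\label{kappa}
\ee
whose DDR in flat spacetime is
\be
C_\kappa(p_0,\vec p\,)=2\Lambda^2\big[\cosh(p_0/\Lambda)-1\big]-e^{p_0/\Lambda}\,\vec p^{\;2}.
\label{Ckappa}
\ee
For photons one has $|\vec p\,|=\Lambda(1-e^{-p_0/\Lambda})$ and $u^0=|\vec u\,|=\Lambda(e^{p_0/\Lambda}-1)$. The equality $u^0=|\vec u\,|$ is the flat result that we want to extend.

\section{Dispersion relation from the composition law}
\label{sec:ddr}

We look for a DDR such that
\be
g_{\alpha\beta}(X)\,u^\alpha u^\beta=C .
\label{eik}
\ee
Massive particles then move on timelike curves of the physical spacetime, and photons on null curves. Equation~\eqref{eik} is of the type satisfied by a squared distance~\cite{Synge}, and it is well known that a DDR can be obtained from a distance in momentum space at fixed $x$~\cite{RL,RL1}. In our case, however, the metric is evaluated at the momentum-dependent point $X$, and the vector fields $V^\alpha$ move $x$ as well as $p$.

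Let $Z=(x,p)$ be a point of phase space and $\zeta$ a covector at that point, and define
\be
h(Z,\zeta)=\tfrac12\,g_{\alpha\beta}(X)\,w^\alpha w^\beta,\qquad w^\alpha=\zeta(V^\alpha).
\label{h}
\ee
In terms of $\sigma=C/2$, Eq.~\eqref{eik} is the Hamilton--Jacobi equation $h(Z,d\sigma)=\sigma$. We solve it with the characteristics
\be
\frac{dZ}{ds}=\frac{\partial h}{\partial\zeta}=g_{\alpha\beta}(X)\,w^\alpha V^\beta,\qquad
\frac{d\zeta}{ds}=-\frac{\partial h}{\partial Z},\qquad
Z(0)=(y,0),\qquad \zeta(0)=v^\mu dp_\mu .
\label{char}
\ee
These are auxiliary curves, not particle trajectories. Because $h$ is quadratic in $\zeta$, multiplying $v$ by a constant $c$ turns the solution into $(Z(cs),c\,\zeta(cs))$. Hence $\Phi(y,v)=Z(1)$ is defined for small $v$, and $Z(s)=\Phi(y,sv)$. The point $\Phi(y,v)$ has coordinates
\be
x^\mu=y^\mu+O(v),\qquad p_\mu=g_{\mu\nu}(y)v^\nu+O(v^2),
\ee
so $\Phi$ is a diffeomorphism from a neighborhood of $v=0$ onto a neighborhood of $p=0$. We can thus define a smooth function, which satisfies Eq.~\eqref{low}, by
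\be
C\big(\Phi(y,v)\big)=g_{\mu\nu}(y)\,v^\mu v^\nu .
\label{sol}
\ee

With this definition $\sigma$ is the conserved value of $h$ on the characteristic. Since $\zeta\cdot dZ/ds=2h$, it also equals $\int_0^1(\zeta\cdot dZ/ds-h)\,ds$. The variation of this integral among solutions of Eq.~\eqref{char} is $\zeta(1)\cdot\delta Z(1)-\zeta(0)\cdot\delta Z(0)$, and the last term vanishes because $\delta p(0)=0$. Therefore $d\sigma=\zeta(1)$ at $Z(1)$, and $h(Z,d\sigma)=\sigma$ as required. The scaling property gives in addition
\be
d\sigma\big|_{Z(s)}=s\,\zeta(s),\qquad u^\alpha=s\,w^\alpha,\qquad
s\frac{dZ}{ds}={\cal E},\qquad {\cal E}\equiv g_{\alpha\beta}(X)\,u^\alpha V^\beta .
\label{euler}
\ee

We now ask whether there are other solutions. Let $\hat C=2\hat\sigma$ be a DDR, and suppose that either (i) it satisfies Eq.~\eqref{eik}, or (ii) it only gives a null velocity to photons, so that $h(Z,d\hat\sigma)=0$ on its photon shell. Let $\Sigma$ be the region $p\neq0$ in case (i), and the photon shell in case (ii). At the points of $\Sigma$ one has
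\be
d\big[h(Z,d\hat\sigma)\big]=f\,d\hat\sigma,\qquad f=1+O(p).
\label{f}
\ee
In case (i) this holds with $f=1$. In case (ii) the two differentials are proportional because both functions vanish on $\Sigma$. The estimate for $f$ follows because $h(Z,d\hat\sigma)-\hat\sigma=O(p^3)$ has a differential of order $p^2$, while $|d\hat\sigma|$ is bounded below by a multiple of $|p|$.

Let $\hat{\cal E}$ be the vector field ${\cal E}$ built from $\hat C$. It is tangent to $\Sigma$, since $\hat{\cal E}\hat\sigma=2h(Z,d\hat\sigma)$. Its integral curves obey
\be
\frac{dp_\mu}{d\lambda}=p_\mu+O(p^2),\qquad \frac{dx^\mu}{d\lambda}=O(p).
\ee
Follow one of them from a point of $\Sigma$ with small momentum towards $\lambda\to-\infty$. The first equation implies $|p|\leq{\rm const}\cdot e^{\lambda/2}$. Then $d\ln|p|/d\lambda-1$ is integrable, so $|p|$ is of order $e^\lambda$. It follows that $e^{-\lambda}p$ has a nonzero limit, that $x$ has a limit $y$, and that $f-1$ is integrable. We can therefore define
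\be
\frac{d\omega}{d\lambda}=f\omega,\qquad \lim_{\lambda\to-\infty}e^{-\lambda}\omega=1,\qquad
s=\int_{-\infty}^\lambda\omega\,d\lambda',\qquad \zeta=\frac{d\hat\sigma}{\omega}.
\ee
In components $Z^I$, Eq.~\eqref{f} reads
\be
\frac{d}{d\lambda}\,\partial_I\hat\sigma=f\,\partial_I\hat\sigma-\frac{\partial h}{\partial Z^I}(Z,d\hat\sigma).
\ee
Together with the homogeneity of $h$, this shows that $(Z,\zeta)$ solves the differential equations~\eqref{char}. It also has initial data of the form given there, with $v^\mu=\lim e^{-\lambda}g^{\mu\nu}p_\nu$, because $\partial\hat\sigma/\partial x=O(p^2)$. The curve is thus $Z=\Phi(y,sv)$, and Eq.~\eqref{sol} gives
\be
\sigma(Z)=s^2\,h(Z,\zeta)=\frac{s^2}{\omega^2}\,h(Z,d\hat\sigma).
\ee
In case (i) one has $s=\omega=e^\lambda$, and so $\sigma=\hat\sigma$. In case (ii) one has $\sigma=0$ on the photon shell of $\hat C$. As both shells are graphs over $x$ and the spatial momentum, they coincide. We have proved the following result.

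\begin{quote}
\emph{For every metric and every DCL there is exactly one DDR that satisfies Eq.~\eqref{eik} near $p=0$. Any DDR for which photons have a null velocity in the physical spacetime has the same photon shell as this one.}
\end{quote}

A rescaling of $p$ removes $\Lambda$ from the construction, so the solution exists for $|p|<c\Lambda$, with $c$ independent of $\Lambda$. It does not depend on the basis in momentum space, since a change of basis is a canonical transformation that leaves $X$ invariant~\cite{CCR}.

Let us compare the solution with known kinematics. When $g=\eta$, the $dx$ components of $\zeta$ remain zero, $p(s)$ does not depend on $y$, and the solution is a function $C_0(p)$. The relativistic kinematics of Ref.~\cite{geometry}, which include the $\kappa$-Poincar\'e, Snyder and hybrid models, are defined by a momentum metric equal to $\eta$ at the origin. The maps $p\mapsto q\oplus p$ are isometries of this metric, and the DDR is the squared distance from the origin. Then $\varphi^\alpha_\mu\,\partial/\partial p_\mu$ is a Killing vector, and $u^\alpha$ is its scalar product with the tangent to the geodesic from $0$ to $p$, parametrized on $[0,1]$. Such a product is constant along the geodesic. Evaluating it at the origin, one finds that $\eta_{\alpha\beta}u^\alpha u^\beta$ is the squared distance. By uniqueness, $C_0$ is the relativistic DDR for all these kinematics. In the example~\eqref{kappa} one has $C_\kappa=2\Lambda^2[\cosh(\sqrt{C_0}/\Lambda)-1]$~\cite{GM}, so that $C_\kappa$ and $C_0$ give photons the same shell and the same $u^\alpha$.

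For a curved metric with $g(0)=\eta$, the characteristics with $y=0$ stay at $x=0$. There, $p$ and the $dp$ components of $\zeta$ obey the flat equations, and hence
\be
C(0,p)=C_0(p).
\label{origin}
\ee
The kinematics at the origin of the observer is exactly that of flat spacetime.

\section{Photons that reach the observer}
\label{sec:reach}

A null curve need not be a geodesic, so a null velocity is not enough to exclude time delays. In this section we take any isotropic DCL, with the DDR of Eq.~\eqref{eik}, and study the photons that the observer emits or detects.

Suppose first that the metric is invariant under the rotations of $\vec x$, with the observer at $\vec x=0$. By uniqueness $C$ is rotationally invariant, and $\vec X$ and $\vec u$ transform as vectors. Consider a photon that passes through $\vec X=0$ with $\vec u$ along a unit vector $\hat n$. Since $(X,u)$ are coordinates on phase space, its state at that instant is fixed by the rotations around $\hat n$. These rotations commute with the evolution, so they fix every point of the trajectory. The photon therefore stays in the two-dimensional surface $\vec X\parallel\hat n$. This surface is totally geodesic, being the fixed set of a group of isometries, and a null curve in two dimensions is a geodesic up to parametrization. Hence the photon follows a null geodesic of $g$.

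In particular, in a FLRW universe with any scale factor $a(t)$ and any spatial curvature, a photon emitted at cosmic time $t_e$ and comoving distance $\chi$ arrives at the time $t_d$ given by
\be
\int_{t_e}^{t_d}\frac{dt}{a(t)}=\chi ,
\label{arrival}
\ee
whatever its energy.

Suppose now that the metric has no symmetry, and let $x^\mu$ be Riemann normal coordinates centered at the detection event. We will show that the photon trajectories of the flat problem through the origin also solve the curved problem. Such a trajectory has constant $p$ and $X=\tau u$, with $u$ proportional to a null vector $n=(1,\hat n)$.

Take a point of this trajectory and the flat characteristic that ends at it. By Eq.~\eqref{euler} this characteristic is an integral curve of ${\cal E}$, which commutes with rotations. Along it, $X$ and $u$ therefore stay in the plane spanned by the time axis and $\hat n$. The vector $u$ remains null and nonzero for $s>0$, so by continuity it remains proportional to $n$. Then
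\be
{\cal E}(n_\beta X^\beta)\propto n_\alpha n_\beta\{X^\alpha,X^\beta\}=0,
\ee
where $n_\alpha=\eta_{\alpha\beta}n^\beta$. Thus $n_\beta X^\beta$ remains zero, which in that plane means $X\propto n$. Both $X$ and $w$ are proportional to $n$ along the whole characteristic.

In normal coordinates, the Gauss lemma and the geodesic equation give
\be
g_{\alpha\beta}(X)\,n^\beta=\eta_{\alpha\beta}\,n^\beta,\qquad
\partial_\gamma g_{\alpha\beta}(X)\,n^\alpha n^\beta=0\qquad\text{for } X\propto n .
\ee
If $h_0$ is the function~\eqref{h} for the flat metric, then
\be
d(h-h_0)=(g_{\alpha\beta}-\eta_{\alpha\beta})\,w^\beta dw^\alpha
+\tfrac12\,\partial_\gamma g_{\alpha\beta}\,w^\alpha w^\beta\,dX^\gamma
\ee
vanishes at every point of the flat characteristic, and so does $h-h_0$. This curve is therefore also a characteristic of the curved problem, and $C=C_0$, $dC=dC_0$ at its end point. As this holds at every point of the flat trajectory, the trajectory solves the equations of motion of $C$. By Eq.~\eqref{origin}, all the photons through the origin are obtained in this way. Finally, $X=\tau u$ is an affinely parametrized null geodesic of $g$. The two cases can be summarized as follows.

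\begin{quote}
\emph{For any isotropic DCL, with the DDR of Eq.~\eqref{eik}, the photons that reach the observer follow null geodesics, so there are no time delays. This holds along the whole central worldline of any spherically symmetric spacetime, including every FLRW universe, and at the origin of normal coordinates in an arbitrary spacetime.}
\end{quote}

The same arguments apply to an observer at the source. The observers at the source and at the detector thus assign the same path to a photon that they exchange. If both use normal coordinates, they can be related by the change of coordinates acting on $X$, with $u$ transforming as a vector. For two observers at relative rest in flat spacetime, this prescription is the rigid translation of Ref.~\cite{CCR}. Since $u$ is parallel transported, it gives $u^0_e=(1+z)\,u^0_d$, where $z$ is the redshift of general relativity. For the DCL~\eqref{kappa}, the energies $E=p_0$ that the two observers measure are then related by
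\be
e^{E_e/\Lambda}-1=(1+z)\big(e^{E_d/\Lambda}-1\big).
\ee

\section{Photons that miss the observer}
\label{sec:miss}

To discuss translations between arbitrary observers we need all the photon trajectories. We now take the DCL~\eqref{kappa} and a metric invariant under the rotations of $\vec x$, in a connected region that contains part of the worldline $\vec x=0$. With $r=|\vec x|$, we write
\be
g=A^2\,\bar g,\qquad \bar g=\gamma-R^2d\Omega^2,\qquad \sqrt{-\det\gamma}=\frac Rr .
\label{gbar}
\ee
Here $\gamma$ is a metric on the $(x^0,r)$ plane, and the last condition fixes the conformal factor $A(x^0,r)$. The metrics $g$ and $\bar g$ have the same null geodesics. We use the antisymmetric tensor with $\epsilon^{01}=r/R$, which satisfies $\gamma_{ab}\epsilon^{ac}\epsilon^{bd}=-\gamma^{cd}$.

For $r>0$, let $p_r=x^ip_i/r$ and $L=|\vec x\times\vec p\,|$, and consider two points of that plane,
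\be
Y_1=\big(x^0-rp_r/\Lambda,\ r\big),\qquad Y_2=\big(x^0,\ re^{-p_0/\Lambda}\big).
\ee
The physical position $X$ consists of $Y_1$ and the direction $\vec x/r$. The point $Y_2$ is what one would obtain from the opposite order of composition in Eq.~\eqref{X}. These are the two projections of a symplectic groupoid~\cite{KSS}, and they can be pictured as the ends of a dipole, as in noncommutative field theory~\cite{dipole}. Both commute with $L$ and with $\vec x/r$, and a direct calculation gives
\be
\{Y_1^a,Y_1^b\}=\frac{R\,\epsilon^{ab}}{\Lambda}\bigg|_{Y_1},\qquad
\{Y_2^a,Y_2^b\}=-\frac{R\,\epsilon^{ab}}{\Lambda}\bigg|_{Y_2},\qquad
\{Y_1^a,Y_2^b\}=0 .
\label{brackets}
\ee

Let $D(Y_1,Y_2)$ be the squared geodesic distance of $\gamma$, taken positive for spacelike separation. It is smooth for nearby points and obeys $\gamma^{ab}\partial_aD\,\partial_bD=-4D$ in each argument~\cite{Synge}. Consider the relation
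\be
L^2=\Lambda^2\,D(Y_1,Y_2).
\label{shell}
\ee
Since $(Y_2-Y_1)^a=R\,\epsilon^{ab}p_b/\Lambda+O(p^2)$, one has $\Lambda^2D=R^2\gamma^{ab}p_ap_b+O(p^3)$. Therefore $(\Lambda^2D-L^2)/(AR)^2$ is a DDR in the sense of Eq.~\eqref{low}. Up to parametrization, its photon trajectories are generated by $(\Lambda^2D-L^2)/2$. The angular momentum is conserved, the direction $\vec x/r$ moves on a great circle with angular velocity $\dot\phi=L$, and
\be
\dot Y_1^a=\frac\Lambda2\,R\,\epsilon^{ab}\Big|_{Y_1}\frac{\partial D}{\partial Y_1^b},\qquad
\dot Y_2^a=-\frac\Lambda2\,R\,\epsilon^{ab}\Big|_{Y_2}\frac{\partial D}{\partial Y_2^b}.
\label{Ydot}
\ee
It follows that $\bar g(\dot X,\dot X)=R^2(\Lambda^2D-L^2)=0$. By the uniqueness proved in Sec.~\ref{sec:ddr}, \emph{Eq.~\eqref{shell} is the photon shell of the solution of Eq.~\eqref{eik}}. The angular momentum of a photon is $\Lambda$ times the length of the dipole. In flat spacetime, Eq.~\eqref{shell} reduces to $|\vec p\,|=\Lambda(1-e^{-p_0/\Lambda})$, as it should.

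Photons with $L=0$ follow radial null geodesics. For $L>0$, the points $Y_1$ and $Y_2$ are joined by a spacelike geodesic segment of constant length $\ell=L/\Lambda$. Let $s$ now be the arc length from $Y_1$, and denote $d/ds$ by a prime. Let $e$ be the unit tangent and $\nu^a=\epsilon^{ab}e_b$ the unit timelike normal. The gradient of $D$ is $2\ell e_a$ at $Y_1$ and $-2\ell e_a$ at $Y_2$, so Eq.~\eqref{Ydot} becomes
\be
\frac{dY_1}{d\phi}=R\,\nu\,\Big|_{Y_1},\qquad \frac{dY_2}{d\phi}=R\,\nu\,\Big|_{Y_2}.
\ee
As $\phi$ varies, the displacement of the segment is a Jacobi field. It is normal at both ends, and hence everywhere. It has the form $j(s)\,\nu$, with
\be
j''+Kj=0,\qquad j(0)=R(Y_1),\qquad j(\ell)=R(Y_2).
\label{jacobi}
\ee
Here $K$ is the Gaussian curvature of $\gamma$, with the sign for which $K=\partial_t^2b/b$ when $\gamma=dt^2-b^2dr^2$. From $\nabla_\phi e=\nabla_s(j\nu)=j'\nu$ and orthonormality one obtains $\nabla_\phi\nu=j'e$.

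The tangent to the physical path is $W=R\nu+\partial_\phi$. The Christoffel symbols of $\bar g$ that involve $\phi$ are $\Gamma^a_{\phi\phi}=R\,\nabla^aR$ and $\Gamma^\phi_{a\phi}=\partial_aR/R$. Writing $\nabla R=(\nu^a\partial_aR)\,\nu-R'e$, we find
\be
\bar\nabla_WW=2(\nu^a\partial_aR)\,W+R\,\big[j'(0)-R'(0)\big]\,e .
\ee
The first term only reflects the parametrization. The second one is a transverse acceleration. To evaluate it, let $\beta(s)$ solve $\beta''+K\beta=0$ with $\beta(0)=1$ and $\beta(\ell)=0$, which is possible for short segments. The function $\psi=R-j$ vanishes at both ends and obeys $\psi''+K\psi=R''+KR$. Multiplying by $\beta$ and integrating by parts gives $-\psi'(0)=\int_0^\ell\beta\,(R''+KR)\,ds$. The exact transverse acceleration is therefore
\be
\big(\bar\nabla_WW\big)_\perp=R(Y_1)\left[\int_0^{L/\Lambda}ds\,\beta\,Q_{ab}\,e^ae^b\right]e,\qquad
Q_{ab}=\nabla_a\nabla_bR-KR\,\gamma_{ab}.
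\label{accel}
\ee

If $Q_{ab}=0$, all photons follow null geodesics. Conversely, suppose that they all do. Every short spacelike segment with $\nu$ directed to the future is a photon state, with $L$ given by Eq.~\eqref{shell}. Dividing Eq.~\eqref{accel} by $\ell$ and letting $\ell\to0$, we get $Q_{ab}e^ae^b=0$ for an open set of directions at every point. Hence $Q_{ab}=0$.

This condition has a simple meaning. Take its divergence and use the Ricci identity $\nabla^a\nabla_b\nabla_aR=\nabla_b\Box R-K\nabla_bR$. The result is $R\,\nabla_bK=0$, so $K$ is constant. Then $\nabla^aR\,\nabla_aR-KR^2$ is also constant, and regularity at $r=0$ fixes its value to be $-1$. Thus
\be
\frac{\nabla_a\nabla_bR}{R}=K\gamma_{ab},\qquad \frac{1+\nabla^aR\,\nabla_aR}{R^2}=K .
\ee
The left-hand sides are the mixed and angular curvatures of the warped product $\bar g$, and $K$ is the remaining one. These equations say that $\bar g$ has constant curvature, and conversely the first of them is $Q_{ab}=0$. We conclude the following.

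\begin{quote}
\emph{For the $\kappa$-Poincar\'e DCL and a spherically symmetric metric with a regular center, there is a DDR for which all photons follow null geodesics if and only if the metric $\bar g$ of Eq.~\eqref{gbar} has constant curvature. Its photon shell is then given by Eq.~\eqref{shell}.}
\end{quote}

In particular, if the Weyl tensor of $g$ does not vanish, no DDR and no choice of rotationally covariant coordinates can make all photons follow null geodesics.

\section{Observable effects in the propagation of a photon in an expanding universe}
\label{sec:obs}

We now apply these results to the DCL~\eqref{kappa} for comoving momenta, in the metric
\be
ds^2=A(x^0)^2\,(dx^0)^2-a(x^0)^2\,\frac{d\vec x^{\,2}}{(1+kr^2/4)^2}.
\ee
The lapse $A$ is the conformal factor of Eq.~\eqref{gbar}. A comoving observer measures the energy $p_0/A$, and the DCL is linear in the spatial momenta. The measured quantities therefore compose according to Eq.~\eqref{kappa} with the local scale $\Lloc=\Lambda/A$. A constant scale corresponds to $A=1$, for which $x^0$ is the cosmic time.

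The metric $\bar g$ is a FLRW metric with cosmic time $x^0$ and scale factor $\bar a=a/A$. In terms of the comoving distance $\chi$ one has $\gamma=(dx^0)^2-\bar a^2d\chi^2$, while $R/\bar a$ depends only on $\chi$ and $\partial_\chi^2R=-kR$. With dots now standing for $d/dx^0$, one finds $K=\ddot{\bar a}/\bar a$, $Q_{00}=Q_{0\chi}=0$, and
\be
Q_{\chi\chi}=R\,\big(\bar a\ddot{\bar a}-\dot{\bar a}^2-k\big)
=-R\,\bar a\left(\frac{d^2}{d\eta^2}+k\right)\frac1{\bar a},
\label{QFLRW}
\ee
where $\eta$ is the conformal time.

The picture of Ref.~\cite{CCR} has two ingredients. One is the absence of time delays. Since any point of a trajectory can be an emission event, this means that a photon reaching the observer has stayed on the past light cone of the detection event. For an isotropic DDR such a photon is radial, so it must have followed a null geodesic. The other ingredient is that rigid translations, which here are the spatial isometries acting on $X$, map photon paths to photon paths. We compare three models.

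\begin{enumerate}

\item \emph{Model with a constant scale and a DDR independent of $\vec x$.} Take $k=0$ and any isotropic DDR of the form $C(x^0,p)$. From Eqs.~\eqref{u} and~\eqref{kappa}, $u^\alpha$ does not depend on $\vec x$. For an incoming radial photon one has $p_r=|\vec p\,|$, and the absence of delays requires
\be
u^0=a\big(x^0-r|\vec p\,|/\Lambda\big)\,|\vec u\,|
\ee
for all small $r$, at fixed $x^0$ and $p$. This forces $\dot a=0$. Hence \emph{every DDR of this form produces time delays when the universe expands}.

The usual choice is $C=C_\kappa(p_0,\vec p/a(x^0))$~\cite{Barcaroli,RL1}. Its photon shell is $e^{-p_0/\Lambda}=1-\varepsilon/a$, where $\varepsilon=|\vec p\,|/\Lambda$ is conserved. An incoming photon has $dx^0/dr=-(a-\varepsilon)$ and $X^0=x^0-\varepsilon r$, so that
\be
\frac{dX^0}{dr}=-a\big(X^0+\varepsilon r\big).
\ee
To first order in $\varepsilon$ this is $d\eta/dr=-(1+\varepsilon rH)$, with $H=\dot a/a$. Setting $a=1$ at detection and using $H\,dr=dz$, a photon of energy $E$ from redshift $z$ is delayed by
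\be
\Delta t=\frac E\Lambda\int_0^z dz'\,\frac{z-z'}{H(z')}+O(\Lambda^{-2}).
\label{delay}
\ee
The delay starts at order $z^2$, so it is curvature-induced in the sense of Ref.~\cite{ACFGRB}. At $z\sim1$ it is of order $E/(\Lambda H_0)$, as it would be for a velocity with a linear dependence on the energy. In this model the flat result of Ref.~\cite{CCR} is lost.

\item \emph{Model with a constant scale and the DDR determined by the DCL.} The photon shell is now Eq.~\eqref{shell}. For $k=0$ and an incoming radial photon it says that $Y_1$ and $Y_2$ are null separated, that is,
\be
r\big(1-e^{-p_0/\Lambda}\big)=\int_{x^0-r|\vec p\,|/\Lambda}^{x^0}\frac{dt}{a(t)} .
\ee
The only change from the usual choice is that $1/a(x^0)$ is replaced by its average between the physical and the canonical times. By Eq.~\eqref{arrival}, this removes the delay to all orders and for any expansion history.

The photons that miss the observer are bent. For short segments $\int_0^\ell\beta\,ds\simeq\ell/2$. One also has $(a\,e^\chi)^2=(\nu^0)^2$ and $dX^0/d\phi=R\nu^0$. Equations~\eqref{accel} and~\eqref{QFLRW} then give the rate at which the direction of propagation turns away from that of a geodesic,
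\be
\left|\frac{d\alpha}{dt}\right|\simeq\frac{L}{2\Lambda}\left|\dot H-\frac k{a^2}\right|
=2\pi G\,|\rho+P|\,\frac L\Lambda ,
\label{bend}
\ee
to first order in $1/\Lambda$. In the last step we have used the Friedmann equations, with density $\rho$ and pressure $P$. The observers at the source and at the detector agree on the path of a photon, but a third observer in general does not. This is a remnant of relative locality, akin to the transverse effects of Ref.~\cite{FS}, but produced by the matter content of the universe.

The deflection vanishes to all orders if and only if $\rho+P=0$. For $k=0$ and $a=e^{Hx^0}$, inserting the de Sitter distance in Eq.~\eqref{shell} gives
\be
\cos\frac{HL}{\Lambda}=\cosh\frac{Hrp_r}{\Lambda}
-\frac{H^2r^2}{2}\,e^{H(2x^0-rp_r/\Lambda)}\big(1-e^{-p_0/\Lambda}\big)^2 .
\ee
With this dispersion relation every photon follows a null geodesic of de Sitter space.

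\item \emph{Model with an evolving scale and the DDR determined by the DCL.} Since $1/\bar a=\Lambda/(a\Lloc)$, Eq.~\eqref{QFLRW} shows that all photons follow null geodesics if and only if
\be
\left(\frac{d^2}{d\eta^2}+k\right)\frac{1}{a\,\Lloc}=0 .
\label{running}
\ee
For $k=0$ the general solution is
\be
\Lloc(z)=\Lambda_0\,\frac{1+z}{1+c_1\int_0^z dz'/H(z')},
\ee
with constants $\Lambda_0$ and $c_1$, wherever the denominator is positive. The case $c_1=0$ is the flat model written in conformal coordinates. In this model the photon paths are exactly the null geodesics, so there are no delays and rigid translations map paths to paths.

\end{enumerate}

One may wonder whether some other DDR could provide both ingredients. Suppose that an isotropic DDR gives no time delays, and that rigid translations map its photon paths to photon paths. A translation brings the final point of any piece of a path to the worldline of the observer. The translated piece is a null geodesic, and therefore so is the original one. All photons then follow null geodesics, and the result of Sec.~\ref{sec:miss} leaves only the third model.

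\begin{quote}
\emph{In a FLRW universe with the $\kappa$-Poincar\'e DCL for comoving momenta, an isotropic DDR gives no time delays and has photon paths invariant under rigid translations if and only if its photon shell is Eq.~\eqref{shell} and the local scale obeys Eq.~\eqref{running}. With a constant scale this is possible only if $\rho+P=0$.}
\end{quote}

\section{Conclusions and outlook}

We have answered the question left open in Ref.~\cite{CCR} about the expansion of the universe. The absence of photon time delays can be maintained exactly, for any isotropic composition law and any expansion history. In the normal coordinates of the observer it can also be maintained in a spacetime with no symmetry. The dispersion relation that achieves this is fixed by requiring a null velocity in the physical spacetime. It differs from the usual extension of the flat dispersion relation, which for $\kappa$-Poincar\'e kinematics produces the delay~\eqref{delay}.

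The rigid translations of Ref.~\cite{CCR} are more restrictive. For the $\kappa$-Poincar\'e composition of comoving momenta, in a universe that contains matter or radiation, one cannot have at the same time a constant deformation scale, no time delays, and invariance of the photon paths under rigid translations. If there are no delays, either that invariance is lost or the scale evolves according to Eq.~\eqref{running}.

These results are classical, and they rest on the identification of the coordinates~\eqref{X} with the physical position. They do not decide between this hypothesis and the prescription based on translations generated by the momenta~\cite{MR,CCRR,ACFGRB}. They hold for momenta below a finite fraction of $\Lambda$ and, in the absence of symmetry, within a normal neighborhood of the observer. We have not treated the propagation through caustics. It also remains open to classify the spacetimes in which all photons follow null geodesics without assuming spherical symmetry, or for other composition laws.

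\end{document}
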